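\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}

\title[Regular homotopy and total curvature: a short proof]
{Regular homotopy and total curvature:\\
a short proof for circle immersions into surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ekholm's theorem on the total
absolute geodesic curvature needed to deform one closed curve into another on
a flat surface, the hyperbolic plane or the round sphere. The upper bounds
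rest on convexity and on a single smoothing formula. The lower bound on the
sphere comes from a winding number, in place of Arnol'd's $J^-$--invariant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{circle immersion} into a surface $\Sigma$ is a $C^2$ map
$c\colon S^1=\R/\Z\to\Sigma$ whose derivative never vanishes. A \emph{regular
homotopy} is a path of such maps, continuous in the $C^2$--topology. Whitney
and Graustein \cite{Wh}, for the plane, and Smale \cite{Sm}, in general,
determined when two circle immersions can be joined by such a path. One may
then ask how much the intermediate curves have to bend.

Let $\Sigma$ be connected and oriented, with a complete Riemannian metric of
Gaussian curvature $K$. We measure bending by the \emph{total absolute
geodesic curvature}
\[
\kappa(c)=\int_{S^1}|k_g|\,|\dot c|\,dt .
\]
The following is the main result of Ekholm \cite[Theorem 1.1]{EI}.

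\begin{thm}[Ekholm]\label{thm:main}
Let $c_0$ and $c_1$ be regularly homotopic circle immersions into $\Sigma$.
\begin{itemize}
\item[(a)] Suppose that $K=0$, or that $K$ is a negative constant and $\Sigma$
is homeomorphic to $\R^2$. Then some regular homotopy $c_s$ from $c_0$ to
$c_1$ satisfies
\[
\kappa(c_s)\le\max\{\kappa(c_0),\kappa(c_1)\},\quad 0\le s\le1 .
\]
\item[(b)] Suppose that $\Sigma$ is a sphere of constant curvature, and let
$\epsilon>0$. Then some regular homotopy $c_s$ from $c_0$ to $c_1$ satisfies
\[
\kappa(c_s)\le\max\{\kappa(c_0),\kappa(c_1),2\pi+\epsilon\},\quad 0\le s\le1 .
\]
If $c_0$ and $c_1$ are great circles traversed $m$ and $m+2$ times, then
every regular homotopy between them has $\kappa(c_s)>2\pi$ for some
$s\in(0,1)$.
\end{itemize}
\end{thm}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The only earlier
proof we know is the one in \cite{EI}, and none of the results of that paper
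is used here. Its sequel \cite{EII}, on sphere immersions, is not treated.

For $K\ne0$ we keep Ekholm's strategy: lower $\kappa$ slightly, pass to
polygons whose angles are arbitrary real numbers, and slide vertices along
geodesics, allowing them to reach infinity if $K<0$. The device of adding two
laps to a great circle by a pair of opposite half turns is also his. The proof
is shortened in four places.
\begin{itemize}
\item For $K=0$ we interpolate the tangent angle linearly. This replaces a
case analysis of polygons, as well as the theorem on spaces of locally convex
curves which \cite{EI} uses to handle the minima of $\kappa$.
\item One formula, \eqref{eq:smooth}, smooths every deformation. No local
models are needed.
\item For $K<0$, ideal polygons are parameterized by convex sets, and the
normal form follows by counting. For $K>0$, the triangle inequality replaces a
check of sixteen subcases.
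\item The lower bound in (b) is proved in \cite{EI} with Arnol'd's
$J^-$--invariant and an estimate for curves with a self-tangency. We show
instead that a spherical curve with $\kappa\le2\pi$ winds around an axis a
well-defined number of times.
\end{itemize}

The tools are classical. Interpolating angles, and closing a curve by
subtracting a mean, come from \cite{Wh}; for a locally convex version see
Ohno, Ozawa and Umehara \cite{OOU}. Closing a curve by a choice of speed goes
back to Fenchel \cite{Fe} and is basic to convex integration, see Gromov
\cite{Gr}. Lemma~\ref{lma:cut} is a hyperbolic form of Milnor's corner cutting
\cite{Mi}, and Lemma~\ref{lma:hemi} adapts the hemisphere lemma from Horn's
proof of Fenchel's theorem \cite{Ho}. For curves with pointwise curvature
bounds, Saldanha and Z\"uhlke have used the amplitude of the tangent angle
\cite{SZ2} and a rotation number defined through a convex set of hemispheres
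\cite{SZ1}, much as we do below.

\section{Polygons, approximation and smoothing}\label{sec:approx}

In this section we pass from immersions to polygons and back. Here $\Sigma$ is
either the unit sphere in $\R^3$ or the Klein model of the hyperbolic plane,
that is, the open unit disk $D\subset\R^2$ with straight chords as geodesics.
Points and tangent vectors of $\Sigma$ are regarded as vectors in $\R^3$ or
$\R^2$.

\subsection{Generalized curves}

A \emph{generalized curve} is a continuous, piecewise $C^1$ loop
$\gamma=(c,T)$ in the unit tangent bundle $U\Sigma$ such that
\[
\dot c=vT,\qquad v\ge0,\qquad \int_{S^1} v\,dt>0 .
\]
Put $\kappa(\gamma)=\int|\nabla_tT|\,dt$. An immersion with its unit tangent
is a generalized curve, with the same $\kappa$. We topologize generalized
curves by the $W^{1,1}$--norm $\max|\gamma|+\int|\dot\gamma|\,dt$. Then
$\kappa$ is continuous, since its integrand is $|\omega(\dot\gamma)|$ for a
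smooth $1$--form $\omega$ on $U\Sigma$, the connection form.

Fix $C>0$. We write $\gamma\sim\gamma'$ if $\gamma$ and $\gamma'$ are joined
by a path of generalized curves with $\kappa<C$.

A \emph{turn} by the angle $\alpha\in\R$ is an arc on which $c$ is constant
and $T$ rotates monotonically through $\alpha$. A \emph{polygon} is a
generalized curve made of $n\ge1$ geodesic edges, of arbitrary positive
lengths, alternating with $n$ turns at its vertices. If their angles are
$\alpha_j$, then $\kappa=\sum|\alpha_j|$. Two consecutive turns can be
\emph{merged} into one without increasing $\kappa$: if their signs differ,
shrink both at the same rate until one disappears.

We describe deformations piece by piece and parameterize all curves
proportionally to arc length in $U\Sigma$. A curve then depends continuously
on its pieces, even when some of them shrink to points. The initial change of
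parameter, and any change of base point, is achieved by a path on which
$\kappa$ is constant.

\subsection{Approximation}

\begin{lma}\label{lma:lower}
An immersion $c$ which is not a geodesic is regularly homotopic, through
curves with $\kappa\le\kappa(c)$, to an immersion with $\kappa<\kappa(c)$.
\end{lma}

\begin{proof}
Write a short arc on which $k_g\ne0$ as a graph in some chart, and add to it
$s$ times a non-negative bump function. For small $|s|$ the sign of $k_g$ is
unchanged. By the Gauss--Bonnet theorem, $\kappa$ then changes, up to a fixed
sign, by $K$ times the signed area between the two graphs. So $\kappa$ is
strictly monotone in $s$.
\end{proof}

\begin{lma}\label{lma:polygon}
If $c$ is an immersion with $\kappa(c)<C$, then $c\sim P$ for some polygon
$P$.
\end{lma}

\begin{proof}
Divide $c$ into $N$ arcs of equal length $h$. For $0\le l\le h$, replace the
initial part of length $l$ of each arc by its chord, with a small turn at
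either end. Let $k$ be the geodesic curvature at the start of the arc. The
removed part contributes $|k|l+o(l)$ to $\kappa$. By Taylor's formula in
normal coordinates, each of the two new turns has angle $kl/2+o(l)$. The
errors are uniform along $c$, so $\kappa$ changes by $N\cdot o(h)$ and stays
below $C$ if $N$ is large. At $l=h$, merge adjacent turns.
\end{proof}

\subsection{Smoothing}

\begin{lma}\label{lma:smooth}
If $c_0$ and $c_1$ are immersions and $c_0\sim c_1$, then they are joined by a
regular homotopy with $\kappa<C$.
\end{lma}

\begin{proof}
Let $\gamma=(c,T)$ run through a path from $c_0$ to $c_1$ with $\kappa<C$. For
$\delta>0$ let $v^\delta$ and $T^\delta$ be the convolutions of $v$ and $T$
with the heat kernel of $S^1$ at time $\delta$. The kernel is positive, so
$v^\delta>0$. Put $v^0=v$, $T^0=T$, and
\begin{equation}\label{eq:smooth}
c^\delta(t)=c(0)+\int_0^tv^\delta\,(T^\delta-b^\delta),\qquad
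b^\delta=\frac{\int_{S^1}v^\delta T^\delta}{\int_{S^1}v^\delta}.
\end{equation}
The constant vector $b^\delta$ makes $c^\delta$ closed. Since $c$ is closed,
$b^0=0$, and so the pair $(c^\delta,T^\delta-b^\delta)$ equals $\gamma$ at
$\delta=0$. This pair depends continuously on $(\gamma,\delta)$, because the
heat semigroup acts continuously on $v\in L^1$ and on $T\in W^{1,1}$.

For $\delta\le\delta_0$, with $\delta_0>0$ small, the pair therefore stays
near $U\Sigma$ along the whole path, and we retract it to a loop
$\gamma^\delta$ in $U\Sigma$. In $D$ we just normalize the vector; on the
sphere we first apply radial projection and its differential. By continuity we
may assume $\kappa(\gamma^\delta)<C$.

For $\delta>0$ the velocity of $c^\delta$ is a positive multiple of
$T^\delta-b^\delta$, so $\gamma^\delta$ is a smooth immersion with its unit
tangent. Thus the curves $\gamma^{\delta_0}$ form a regular homotopy. At the
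two ends of the path, $v$ is positive and $v$ and $T$ are $C^1$, so there
$\gamma^\delta$, $0\le\delta\le\delta_0$, is a regular homotopy as well.
Concatenate the three.
\end{proof}

\section{Homotopies of bounded total curvature}\label{sec:homotopies}

In this section we construct the homotopies, one geometry at a time. We then
define the winding number which obstructs them on the sphere.

\subsection{Flat surfaces}

A complete oriented flat surface is a quotient of $\C$ by a group of
translations. A circle immersion lifts to a curve $c\colon\R\to\C$ with
\[
c(t+1)=c(t)+\lambda,\qquad \dot c=ve^{i\theta},\qquad
\theta(t+1)=\theta(t)+2\pi m,
\]
where $v>0$ and $\theta$ are $C^1$. The pair $(\lambda,m)$ is invariant under
regular homotopy. We fix it, and rotate $\C$ so that $\lambda\ge0$. Note that
$\kappa(c)=\int_0^1|\dot\theta|\,dt$ is convex in $\theta$ and independent of
$v$.

Call a $C^1$ function $\theta$ with $\theta(t+1)=\theta(t)+2\pi m$
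\emph{admissible} if it is non-constant and the equation
\begin{equation}\label{eq:close}
\int_0^1ve^{i\theta}\,dt=\lambda
\end{equation}
has a positive solution $v\in C^1(S^1)$.

\begin{lma}\label{lma:adm}
A non-constant $\theta$ with range $I$ is admissible if and only if $I$ has
length greater than $\pi$, or $\lambda>0$ and the interior of $I$ meets
$2\pi\Z$. Along a path of admissible functions, positive solutions of
\eqref{eq:close} can be chosen continuously, and can be prescribed at the two
ends.
\end{lma}

\begin{proof}
As $\theta$ is non-constant, the linear map $v\mapsto\int ve^{i\theta}$ is
onto $\C$, so it takes the positive functions to an open convex cone. By
concentrating $v$ near a point, we see that the closure of this cone is the
closed convex cone spanned by $e^{iI}$. An open convex set is the interior of
its closure. Hence the cone is $\C$ if $I$ is longer than $\pi$, and is
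$\{re^{i\phi}: r>0,\ \phi\in\operatorname{int}I\}$ otherwise. This gives the
first statement.

A positive solution for one $\theta$ extends continuously to all nearby
$\theta$: correct it within a fixed plane of functions which maps
isomorphically to $\C$. The positive solutions for each $\theta$ form a convex
set, so a partition of unity on the path patches these local choices together.
\end{proof}

\begin{prp}\label{prp:flat}
Theorem~\ref{thm:main}\,{\rm(a)} holds if $K=0$.
\end{prp}

\begin{proof}
If both curves are geodesics, interpolate their lifts linearly. If just one
is, perturb it to a non-geodesic, keeping its $\kappa$ below that of the
other. We may thus assume that the angle functions $\theta_0$ and $\theta_1$
are admissible. It suffices to make
\[
\theta_s=(1-s)\theta_0+s\theta_1
\]
admissible for all $s$. Indeed, Lemma~\ref{lma:adm} then provides speeds
$v_s$, and integrating $v_se^{i\theta_s}$ from the point
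$(1-s)c_0(0)+sc_1(0)$ gives a regular homotopy with
$\kappa(c_s)\le(1-s)\kappa(c_0)+s\kappa(c_1)$.

If $m\ne0$, then $\theta_s$ has range $\R$ and we are done. Let $m=0$.
Reparameterize $c_1$, by a diffeomorphism isotopic to the identity, so that
$\theta_0$ and $\theta_1$ have a common minimum point and a common maximum
point. The range of $\theta_s$ is then $I_s=(1-s)I_0+sI_1$.

If $\lambda=0$, then $I_0$ and $I_1$ are longer than $\pi$, and hence so is
$I_s$. If $\lambda>0$, we arrange that $0$ is interior to $I_0$ and $I_1$, and
hence to $I_s$. When $I_j$ has length at most $\pi$, this is a choice of the
branch of $\theta_j$. When it is longer, we add a constant to $\theta_j$
gradually, which by Lemma~\ref{lma:adm} is realized by a regular homotopy with
constant $\kappa$.
\end{proof}

\subsection{The hyperbolic plane}

We first allow vertices on $\pa D$, called \emph{ideal}; the others are
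\emph{finite}. A turn at $x\in D$ has a Euclidean angle $a$ besides its
hyperbolic angle $\alpha$, and $|a|<\pi$ if and only if $|\alpha|<\pi$. In the
Klein metric, a direction at Euclidean angle $\phi$ from the outward radius is
at hyperbolic angle $\psi$ from it, where
\[
\tan\psi=\sqrt{1-|x|^2}\,\tan\phi
\]
and $\psi$ is the continuous branch vanishing at $\phi=0$. As $|x|\to1$,
$\psi$ tends to the multiple of $\pi$ nearest to $\phi$, locally uniformly for
$\phi\notin\frac\pi2+\pi\Z$. So $\alpha$ extends continuously, with values in
$\pi\Z$, to those turns at points of $\pa D$ whose first and last directions
are transverse to $\pa D$. This defines $\kappa=\sum|\alpha_j|$ for polygons
in the closed disk $\bar D$. At an ideal vertex the first direction points
outward and the last inward, so $\alpha$ is the odd multiple of $\pi$ with
$|\alpha-a|<\pi$.

For polygons $P$ and $Q$ in $\bar D$ with $\kappa<C$, let $P\sim Q$ mean that
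their Euclidean rescalings satisfy $rP\sim rQ$ for all $r<1$ close to $1$. For
polygons in $D$ this is the old relation. Along a compact family, $\kappa(rP)$
tends uniformly to $\kappa(P)$ as $r\to1$. Hence deformations in $\bar D$ with
$\kappa<C$ preserve the equivalence class, and so does merging.

\begin{lma}\label{lma:cut}
Let $P$ be a polygon in $\bar D$ with $\kappa(P)<C$, and let $q$ be a vertex
with $|a|<\pi$. Then $P$ is equivalent to a polygon whose vertices are the
remaining vertices of $P$, with the same angles $\alpha_j$ at the ideal ones.
\end{lma}

\begin{proof}
Let $p$ precede $q$ and let $z$ follow it. Then $p\ne z$, since $|a|<\pi$.
Slide $q$ along its outgoing edge to $z$. If $a=0$, this does not change
$\kappa$. Otherwise, for an intermediate position $q'$, consider the
hyperbolic triangle $pqq'$. Its angle at $q$ is $\pi-|\alpha|$, also when $q$
is ideal. Its angle sum is less than $\pi$, so its angles $A$ at $p$ and $B$
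at $q'$ satisfy $A+B<|\alpha|$. The turn at $p$ has changed by $\pm A$, and a
turn of size $|\alpha|$ has been replaced by one of size $B$. Thus $\kappa$
never exceeds $\kappa(P)$.

When $q'$ reaches $z$, merge the two turns there. The angle at an ideal $p$ is
unchanged, since then $A=0$. The angle at an ideal $z$ is unchanged, since
then $B\to0$.
\end{proof}

The \emph{rotation number} $m$ of a generalized curve in $D$ is the winding
number of $T$ in $\R^2\setminus\{0\}$. For a polygon, $2\pi m=\sum a_j$.

\begin{prp}\label{prp:neg}
If $P$ and $Q$ are polygons in $D$ with $\kappa<C$ and with the same rotation
number, then $P\sim Q$.
\end{prp}

\begin{proof}
Consider the polygons equivalent to $P$ whose ideal vertices all have angle
$\pm\pi$; one of them is $P$ itself. Choose one with the fewest finite
vertices and, subject to this, with the fewest vertices.

Suppose it has a finite vertex $q$, with angle $\alpha$. If
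$\pm\alpha\ge\pi$, pull out a spike: prolong the incoming edge beyond $q$,
turn by $\pm\pi$, return to $q$, and turn by $\alpha\mp\pi$. Let the tip of
the spike travel to $\pa D$. This changes neither $\kappa$ nor the number of
finite vertices. Repeat until $|\alpha|<\pi$. Then Lemma~\ref{lma:cut} removes
$q$, a contradiction.

So all $n\ge2$ vertices are ideal. Let $d_j$ be the length of the
counterclockwise arc of $\pa D$ from the $j$th vertex to the next. Then
\begin{equation}\label{eq:convex}
0<d_j<2\pi,\qquad d_1+\dots+d_n=2\pi w,
\end{equation}
for an integer $w$ with $1\le w\le n-1$. At the $j$th vertex the direction of
the edge advances by $\frac12(d_{j-1}+d_j)$ modulo $2\pi$. Since
$|a_j-\alpha_j|<\pi$, this gives
\[
a_j=\tfrac12(d_{j-1}+d_j)+\alpha_j-\pi .
\]
Summing, we get $m=w-n_-$, where $n_-$ is the number of negative $\alpha_j$.

Keeping the $\alpha_j$ fixed, we may rotate the polygon and move
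$(d_1,\dots,d_n)$ freely in the convex set \eqref{eq:convex}, with
$\kappa=n\pi$ throughout. Suppose that $\alpha_j=\pi$ for some $j$ and that
$w\le n-2$. Move to the point where $d_{j-1}=d_j=\pi/2$ and the other arcs
equal $(2w-1)\pi/(n-2)$. There $a_j=\pi/2$, so Lemma~\ref{lma:cut} removes a
vertex, a contradiction. Thus a positive angle forces $w=n-1$. By reflection,
which replaces $w$ by $n-w$, a negative angle forces $w=1$. This leaves three
possibilities:
\begin{itemize}
\item all angles are positive, $w=n-1$ and $m=n-1>0$;
\item all angles are negative, $w=1$ and $m=1-n<0$;
\item both signs occur, $n=2$, $w=1$ and $m=0$.
\end{itemize}
Hence $m$ determines $n$, $w$ and the cyclic sequence of signs. By the
convexity of \eqref{eq:convex}, it determines the equivalence class.
\end{proof}

\subsection{The round sphere}

Let $G_j$, $j\ge1$, be a great circle traversed $j$ times. Any two choices of
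$G_j$ are joined by a path of rotations.

\begin{prp}\label{prp:pos}
Every spherical polygon $P$ with $\kappa(P)<C$ satisfies $P\sim G_j$ for some
$j$. If $C>2\pi$, then $G_j\sim G_{j+2}$.
\end{prp}

\begin{proof}
Choose a polygon equivalent to $P$ with the fewest vertices, and suppose it
has at least two. Let $e$ be an edge, from $p$ to $q$, and let $\alpha$ and
$\beta$ be the angles at $p$ and $q$. Let $e'$ be the preceding edge and $E$
its great circle. We make an angle or an edge vanish without increasing
$\kappa$. This removes a vertex and so is a contradiction.

\emph{Case 1: $q\notin E$.} Rotate the great circle of $e$ about $q$ so that
$|\beta|$ decreases at unit speed. This circle stays transverse to $E$, and we
let $p$ follow the intersection point. The length of $e$ stays positive, since
$p\ne\pm q$. The pole of $e$ moves at unit speed, and its distance from the
fixed pole of $e'$ is $\arccos(\cos\alpha)\in(0,\pi)$. By the triangle
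inequality, $\alpha$ changes at speed at most $1$, so $\kappa$ does not
increase. Continue until $\beta=0$ or $e'$ has shrunk to a point.

\emph{Case 2: $q\in E$.} If $p\ne\pm q$, then $e$ lies in $E$, and we slide
$p$ forward along $E$, prolonging $e'$ and keeping all angles, until
$p=\pm q$. If $e$ has now shrunk to a point, we are done. Otherwise rotate $e$
about the axis through $\pm q$ so that $|\beta|$ decreases to $0$. Since
$\alpha$ and $\beta$ change at the same speed, $\kappa$ does not increase.

Hence there is just one vertex, and the polygon is some $G_j$ with a turn by a
multiple of $2\pi$. A turn by $\pm2\pi$ can be opened into a tangent circle of
radius $\rho$, which contributes $2\pi\cos\rho$ to $\kappa$. At $\rho=\pi/2$
it has become one more lap of the great circle. Doing this to each full turn
proves the first statement.

For the second, insert into $G_j$ a turn by $\theta$ followed by a turn by
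$-\theta$, and let $\theta$ grow from $0$ to $\pi$. Next insert a backward
edge of length $l$ between the two turns and a forward edge of length $l$
after them, and let $l$ grow from $0$ to $2\pi$. The backward edge is now a
whole great circle. Rotating it about its endpoint takes $\theta$ back to $0$
and yields $G_{j+2}$. Throughout, $\kappa=2\theta\le2\pi$.
\end{proof}

\subsection{Curves of small total curvature on the sphere}

Let $c$ be a circle immersion into the unit sphere, with unit tangent $T$. Its
\emph{dual curve} $c^*=c\times T$ has derivative $-k_g|\dot c|\,T$, and hence
has length $\kappa(c)$.

\begin{lma}\label{lma:hemi}
If $\kappa(c)\le2\pi$, then the convex set
\[
V(c)=\{u\in\R^3:\la c^*(t),u\ra>0\text{ for all }t\}
\]
is non-empty.
\end{lma}

\begin{proof}
Let $p$ and $q$ divide $c^*$ into two arcs of equal length. Every point $x$ of
$c^*$ then satisfies $d(p,x)+d(x,q)\le\pi$. If equality held, a subarc of
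$c^*$ of positive length would be a shortest path, and so would lie in a plane
through the origin. On an interval of that subarc where $k_g\ne0$, the vector
$T$ would lie in the same plane. Then $c=T\times c^*$ would be constant there,
which is impossible for an immersion. So the inequality is strict, and
\[
\la x,p+q\ra=\cos d(p,x)+\cos d(x,q)>0 .\qedhere
\]
\end{proof}

\begin{prp}\label{prp:wind}
If $G_j$ and $G_k$ are joined by a regular homotopy with $\kappa\le2\pi$, then
$j=k$.
\end{prp}

\begin{proof}
Let $\kappa(c)\le2\pi$ and $u\in V(c)$. Since $\la c^*,c\ra=0$, the curve $c$
avoids the axis $\R u$, and so has a winding number $\nu(c)$ around this
oriented axis. As $V(c)$ is connected, $\nu(c)$ does not depend on $u$. As the
same $u$ serves for all nearby curves, $\nu$ is constant along the homotopy.
Taking for $u$ the pole of $G_j$, we find $\nu(G_j)=j$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

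\begin{proof}[Proof of Theorem~\ref{thm:main}]
The flat case is Proposition~\ref{prp:flat}. In the other cases we rescale the
metric, which does not affect $\kappa$, so that $\Sigma$ is $D$ or the unit
sphere. Let $C$ be the upper bound claimed in the theorem. There are no closed
geodesics in $D$, and those on the sphere have $\kappa=0<C$. By
Lemma~\ref{lma:lower} we may therefore assume that $\kappa(c_0)<C$ and
$\kappa(c_1)<C$. By Lemma~\ref{lma:polygon} there are polygons $P_0\sim c_0$
and $P_1\sim c_1$, and by Lemma~\ref{lma:smooth} it is enough to show that
$P_0\sim P_1$.

In $D$, regularly homotopic curves have the same rotation number, so
Proposition~\ref{prp:neg} applies. On the sphere, Proposition~\ref{prp:pos}
gives $P_0\sim G_j$ and $P_1\sim G_k$. The loop in $US^2=SO(3)$ defined by
$G_j$ is $j$ times the generator of $\pi_1(SO(3))=\Z/2$, so $j\equiv k$ modulo
$2$. Since $C>2\pi$, the same proposition gives $G_j\sim G_k$.

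The last statement of (b) follows from Proposition~\ref{prp:wind}, as
$\kappa=0$ at both ends of the homotopy.
\end{proof}

\begin{rmk}
For $0<C\le2\pi$, the same arguments show that the path components of the
space of spherical circle immersions with $\kappa<C$ correspond bijectively,
through $\nu$, to the positive integers.
\end{rmk}

\end{document}
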